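\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Bounds for Distributed Selfish Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $m$ selfish tasks that share $n$ identical resources. In every
round, all tasks simultaneously inspect a random resource, and a task that
would gain by moving there does so with probability equal to the relative
difference of the two loads. Berenbrink, Friedetzky, Goldberg, Goldberg, Hu
and Martin showed that this protocol reaches a Nash equilibrium in expected
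time $O(\log\log m+n^4)$. A damped variant is known to take time
$O(\log m+n\log n)$.

We prove the optimal bound $O(\log\log m+n)$ for the original protocol, and
we find the leading constants. Let $\rho$ be the distance from $m$ to the
nearest multiple of $n$. For all $m\ge n/2$, the worst-case expected
convergence time is
\[
\log_2\log_2 m+\sum_{k\ge1}\frac{n}{2k(k+\rho)}+O(\log n).
\]
The sum is $\pi^2n/12$ when $n$ divides $m$, and it is only
$\Theta(\log n)$ when $\rho$ is proportional to $n$. We also determine the
convergence time up to a constant factor for every pair $m,n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Picture the clients of a replicated service, each attached to one of several
identical servers. Every so often a client probes another server, and is
tempted to switch if that server is less busy. Other clients are probing at
the same moment, so a cautious client switches only with some probability,
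which grows with the apparent saving. This behaviour removes gross imbalance
very quickly. It is much less clear how long it takes to remove the last few
units of imbalance, because at that stage the random fluctuations are as
large as the savings.

Berenbrink, Friedetzky, Goldberg, Goldberg, Hu and Martin~\cite{bfgghm}
modelled this situation by the protocol in Figure~\ref{fig:prot}. There are
$m$ tasks and $n$ resources, and the cost to a task is the \emph{load} of
its resource, that is, the number of tasks using it. An assignment is a
\emph{Nash equilibrium} when no task can lower its cost by moving, which
means that any two loads differ by at most one. The protocol needs no
coordination, and a task knows neither $m$ nor the average load.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{0.85\linewidth}
In each round, every task independently does the following, using the loads
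$x_1,\dots,x_n$ at the start of the round.
\begin{enumerate}[1.]\itemsep0ex
\item Sample $j$ uniformly from $\{1,\dots,n\}$. Let $i$ be the task's own
resource.
\item If $x_i\ge x_j+2$, migrate to $j$ with probability $1-x_j/x_i$.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{The protocol of~\cite{bfgghm}, in the version without neutral moves.}
\label{fig:prot}
\end{figure}

The main theorem of~\cite{bfgghm} bounds the expected time to reach an
equilibrium by $O(\log\log m+n^4)$. The same paper gives examples that need
time $\Omega(\log\log m)$ and $\Omega(n)$. We close this gap, and we show
that the dependence on $n$ is governed by the residue of $m$ modulo $n$.

A heuristic calculation predicts the answer. Suppose that $m=qn+\rho$ with
$\rho$ small, that $k$ resources have load $q-1$, that $k+\rho$ have load
$q+1$, and that the rest have load $q$. Only migrations from load $q+1$ to
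load $q-1$ are possible, and their expected number is $2k(k+\rho)/n$ per
round. If they happened one at a time, $k$ would fall to zero in about
$n\,h(\rho)$ rounds, where
\begin{equation}\label{eq:h}
h(\rho)=\sum_{k\ge1}\frac1{2k(k+\rho)}=
\begin{cases}
\pi^2/12&\text{if }\rho=0,\\[2pt]
\dfrac1{2\rho}\Bigl(1+\dfrac12+\dots+\dfrac1\rho\Bigr)&\text{if }\rho\ge1.
\end{cases}
\end{equation}

There are two obstacles to making this precise. Simultaneous migrations
overshoot, so the process need not stay on three load levels. Moreover, the
usual quadratic potential can stall: if all loads lie in $\{k,k+2\}$, its
expected drop in one round tends to zero as $k\to\infty$. We show that the
potential cannot stall for \emph{two} rounds in succession. We then use this
to show that all departures from the heuristic picture together cost only
$O(\log n)$ rounds.

\subsection{Related Work}\label{sec:related}

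The game is a congestion game, and the sum of squared loads is, up to an
affine change, the potential of Rosenthal~\cite{rosenthal}. The closest work
to ours is~\cite{bfgghm}, where it is shown that this potential falls to
$O(n)$ in $O(\log\log m)$ rounds and that it is a supermartingale. The term
$n^4$ arises from a lower bound on the variance of its increments. We reuse
the moment calculations and the first phase of that analysis
(Observation~\ref{obs:moments} and Lemma~\ref{lem:first}), and we replace
the second phase.

Better bounds in terms of $n$ have been obtained by changing the protocol.
Berenbrink, Friedetzky, Hajirasouliha and Hu~\cite{bfhh} scale down the
migration probability by a constant factor and obtain expected time
$O(\log m+n\log n)$. To our knowledge this is the best previous dependence
on $n$ for a protocol of this kind, and it gives up the doubly logarithmic
dependence on $m$. Damped protocols on general networks were studied by
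Berenbrink, Hoefer and Sauerwald~\cite{bhs} and by Adolphs and
Berenbrink~\cite{ab}. On the complete graph, the latter analysis gives
$O(\log(m/n))$ rounds to approach balance and $O(n^2)$ further rounds to
reach an equilibrium. Even-Dar and Mansour~\cite{em} achieve
$O(\log\log m+\log n)$, but their tasks must know whether their own resource
is above the average load.

When tasks move one at a time, there is no overshooting. That process was
studied by Goldberg~\cite{goldberg}, and Berenbrink, Kling, Liaw and
Mehrabian~\cite{bklm} proved the tight bound $O(\log n+n^2/m)$ for it in
continuous time. The last phase of their proof sums the series
$\sum_k k^{-2}$ in the manner of the heuristic above, with $\rho=0$. Their
reduction to that phase uses a monotone coupling for single moves, which we
do not use here.

Two general techniques appear in our proofs. Rescaling a potential by the
reciprocal of its drift goes back at least to Karp, Upfal and
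Wigderson~\cite{kuw}. The count of disjoint routes in
Lemma~\ref{lem:sparse} is the disjointness argument of Erd\H{o}s and
Tetali~\cite{et}.

\subsection{Overview of our results}

Let $T^*(m,n)$ be the expected time to reach a Nash equilibrium, maximized
over initial assignments. Let $\rho\in[0,n/2]$ be the distance from $m$ to
the nearest multiple of $n$, and write $\lg$ for $\log_2$.

Section~\ref{sec:upper} contains the main upper bound,
Theorem~\ref{thm:main}, and Section~\ref{sec:lower} contains a matching lower
bound, Theorem~\ref{thm:lower}. Together they show that, for all $m\ge n/2$,
\begin{equation}\label{eq:sharp}
T^*(m,n)=\lg\lg m+n\,h(\rho)+O(\log n).
\end{equation}
The upper bound holds for every $m$. In particular,
$T^*(m,n)\le\lg\lg m+\pi^2n/12+O(\log n)$ always, and both leading constants
are attained when $n$ divides $m$.

Theorems~\ref{thm:few} and~\ref{thm:log} deal with the cases in which $m$ is
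small or the error term in~\eqref{eq:sharp} is comparable to the main terms.
The outcome, Corollary~\ref{cor:all}, is the order of $T^*(m,n)$ for all $m$
and $n$. For example, if $m\ge n/2$ and $\rho=\Omega(n)$, the order is
$\log\log m+\log n$. For these values of $m$ the protocol matches the bound
of~\cite{em} without using any global information.

\section{Notation}\label{sec:notation}

We assume throughout that $m,n\ge2$. The constants $c,C>0$, and those implied
by $O$, $\Omega$ and $\Theta$, are absolute. The values of $c$ and $C$ may
change from line to line. We write $z^+=\max(z,0)$.

An assignment is a vector $x=(x_1,\dots,x_n)$ of non-negative integers with
sum $m$, and $n_k$ is the number of resources that have load $k$ in $x$. The
assignment after $t$ rounds is $X(t)$, and $T$ is the first $t$ for which
$X(t)$ is a Nash equilibrium. Equilibria are absorbing. We write $\E_x$ for
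expectation when $X(0)=x$. In statements about a single round, $X'$ is the
assignment that follows $x$, and we omit the subscript.

A task on resource $i$ moves to $j\ne i$ with probability
\[
p_{ij}=\begin{cases}
\dfrac{x_i-x_j}{n\,x_i}&\text{if }x_i\ge x_j+2,\\[4pt]
0&\text{otherwise.}
\end{cases}
\]
Thus $p_{ij}\le1/n$, and if $x_i\ge x_j+2$ then the expected number of
migrations from $i$ to $j$ is $(x_i-x_j)/n$. Define
\[
\lambda_i=\sum_{j\ne i}p_{ij},\qquad
w_i=\frac1n\sum_{j:\,|x_i-x_j|\ge2}|x_i-x_j|,\qquad
v_i=\var(X_i').
\]
Here $\lambda_i$ is the probability that a given task leaves $i$, and $w_i$
is the expected number of tasks that enter or leave $i$. Note that $X'_i$ is
a sum of independent Bernoulli variables, one for each task.

Let $q=\lfloor m/n+1/2\rfloor$ and write $m=qn+\sigma\rho$ with
$\sigma\in\{1,-1\}$, taking $\sigma=1$ if $\rho=0$. Put
\[
y_i=\sigma(x_i-q),\qquad\text{so that}\qquad\sum_i y_i=\rho .
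\]
Then $x$ is an equilibrium if and only if every $y_i$ is $0$ or $1$. We use
three potentials:
\[
\Phi(x)=\sum_i\Bigl(x_i-\frac mn\Bigr)^2,\qquad
\Psi(x)=\sum_i\frac{y_i(y_i-1)}2,\qquad
B(x)=\sum_i(-y_i)^+ .
\]
The potential $\Psi$ is a non-negative integer that vanishes exactly at the
equilibria, and
\[
\Phi=2\Psi+\rho-\rho^2/n,\qquad B\le\Psi\le\Phi/2,\qquad\Phi\le m^2 .
\]
The sums $\sum_i(x_i-q)^+$ and $\sum_i(q-x_i)^+$ are equal to $B$ and
$B+\rho$ in some order. Finally, let
\[
g(k)=\frac n{2k(k+\rho)},\qquad f(k)=\sum_{j=1}^k g(j),\qquad
f(\infty)=n\,h(\rho).
\]
The function $g$ is decreasing, and
\begin{equation}\label{eq:ftail}
f(\infty)<n,\qquad f(\infty)-f(k)\le\frac n{2k}\quad(k\ge1).
\end{equation}

\section{Upper bound on convergence time}\label{sec:upper}

In this section we prove the following theorem.

\begin{theorem}\label{thm:main}
For every initial assignment $x$,
\[
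\E_x[T]\le\lg\lg m+n\,h(\rho)+O(\log n).
\]
In particular, $\E_x[T]=O(\log\log m+n)$.
\end{theorem}

The proof has four steps. After $\lceil\lg\lg m\rceil$ rounds, the
expectation of $\Psi$ is $O(n)$ (Lemma~\ref{lem:first}). Next we bound the
expected drop of $\Psi$ over one round (Lemma~\ref{lem:one}) and over two
rounds (Lemma~\ref{lem:two}). The two-round bound shows that a certain error
term, summed over the whole run, is only logarithmic
(Lemma~\ref{lem:error}). Finally, $f(\Psi)$ drops by at least one per round
in expectation, apart from this error term (Lemma~\ref{lem:upper}).

\begin{observation}\label{obs:moments}
For every assignment and every resource $i$:
\begin{enumerate}[(a)]\itemsep0ex
\item $\E[X_i']=m/n+(n_{x_i-1}-n_{x_i+1})/n$;
\item $v_i\le w_i-x_i\lambda_i^2$;
\item $v_i\ge\frac1{2n}\sum_{j:\,x_j\ge x_i+2}(x_j-x_i)$, and if
$\lambda_i\le1/2$ then $v_i\ge w_i/2$.
\end{enumerate}
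\end{observation}

\begin{proof}
We have $\E[X'_i]=x_i+\frac1n\sum_{j:\,|x_j-x_i|\ge2}(x_j-x_i)$. Including
the terms with $|x_j-x_i|=1$ would turn this into $m/n$, which gives (a).
For (b) and (c), compare
\[
v_i=\sum_{j\ne i}x_jp_{ji}(1-p_{ji})+x_i\lambda_i(1-\lambda_i)
\qquad\text{with}\qquad
w_i=\sum_{j\ne i}x_jp_{ji}+x_i\lambda_i,
\]
and use $p_{ji}\le1/n\le1/2$.
\end{proof}

The next lemma is from~\cite{bfgghm}, in a form that holds at every time.

\begin{lemma}\label{lem:first}
For every $x$ and $t\ge0$, we have $\E_x[\Psi(X(t))]\le5n\,m^{2^{1-t}}$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:moments} and the Cauchy--Schwarz inequality,
\[
\E[\Phi(X')]\le n+\sum_iw_i\le n+2\sum_i|x_i-m/n|\le n+2\sqrt{n\Phi(x)} .
\]
Let $u_t=\max(1,\E_x[\Phi(X(t))]/n)$. Jensen's inequality gives
$u_{t+1}\le3\sqrt{u_t}$, so $u_t\le9u_0^{2^{-t}}$. Now use $u_0\le m^2$ and
$\Psi\le\Phi/2$.
\end{proof}

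\noindent\textbf{Definition:}\quad
Let $\delta(x)=\Psi(x)-\E[\Psi(X')]$. A \emph{pair} is an unordered pair
$\{i,j\}$ of resources, and its \emph{gap} is $d=|x_i-x_j|$. Let
\begin{align*}
D_1(x)&=\frac1n\sum_{\text{pairs}:\,d\ge3}d(d-2),\\
D_2(x)&=\frac1{n^2}\sum_kn_kn_{k+1}(n-n_k-n_{k+1})
       +\frac2{n^2}\sum_kn_{k-1}n_kn_{k+1},\\
D_3(x)&=\sum_ix_i\lambda_i^2 .
\end{align*}
All the summands are non-negative.

\begin{lemma}\label{lem:one}
For every $x$, we have $2\delta(x)\ge D_1(x)+D_2(x)+D_3(x)$. In particular,
$\Psi(X(t))$ is a supermartingale.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:moments},
\[
\E[\Phi(X')]=\sum_i\bigl(\E[X_i']-m/n\bigr)^2+\sum_iv_i
\le\frac1{n^2}\sum_kn_k(n_{k-1}-n_{k+1})^2
+\frac2n\sum_{\text{pairs}:\,d\ge2}d-D_3 .
\]
We also have the identities
\begin{gather*}
\Phi(x)=\frac1n\sum_{\text{pairs}}d^2
=\frac1n\sum_kn_kn_{k+1}+\frac1n\sum_{\text{pairs}:\,d\ge2}d^2,\\
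\sum_kn_k(n_{k-1}-n_{k+1})^2
=\sum_kn_kn_{k+1}(n_k+n_{k+1})-2\sum_kn_{k-1}n_kn_{k+1}.
\end{gather*}
Substituting these into $2\delta(x)=\Phi(x)-\E[\Phi(X')]$ gives the result.
\end{proof}

The terms $D_1$ and $D_2$ both vanish when all loads lie in $\{k,k+2\}$. The
next lemma shows that in such a state, either $D_3$ is substantial, or the
round creates gaps of size at least three. These gaps contribute to $D_1$ in
the following round.

\begin{lemma}\label{lem:spread}
Suppose that $x_i=k+2$, $x_j=k$ and $n_k+n_{k+2}>n/2$. Then
\[
x_i\lambda_i^2\ge\frac1{100}\qquad\text{or}\qquad
\Pr\bigl(|X'_i-X'_j|\ge3\bigr)\ge50^{-5}.
\]
\end{lemma}

\begin{proof}
Assume that $x_i\lambda_i^2<1/100$. We first find a set $S$ of tasks, and an
event called \emph{firing} for each of them, with these properties:
\begin{itemize}\itemsep0ex
\item the tasks of $S$ fire independently with a common probability
$p\le1/2$;
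\item $|S|\ge5$ and $|S|p\ge1/5$;
\item a task of $S$ that does not fire makes a fixed contribution to
$X_i'-X_j'$, and a task that fires contributes at least one less.
\end{itemize}

\emph{Case 1: $n_k\ge n/10$.} Let $S$ be the set of tasks on $i$, and say
that a task fires if it leaves $i$. Then $p=\lambda_i$ and
$|S|p=x_i\lambda_i\ge2n_k/n\ge1/5$. If $\lambda_i>1/2$ or $x_i\le4$, this
would give $x_i\lambda_i^2\ge1/100$. Hence $p\le1/2$ and $|S|\ge5$.

\emph{Case 2: $n_k<n/10$.} Then $n>10$, since $n_k\ge1$, and so
$n_{k+2}-1>3n/10>3$. Let $S$ be the set of tasks on the resources of load
$k+2$ other than $i$, and say that a task fires if it moves to $j$. None of
these tasks can move to $i$. We have $p\le1/n$, $|S|\ge8$ and
$|S|p=2(n_{k+2}-1)/n>3/5$.

In either case, choose $r=\max(5,\lceil1/(5p)\rceil)$ tasks from $S$. The
probability that none of them fires is $(1-p)^r\ge1/32$. Indeed, this is
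clear if $r=5$, and otherwise $p<1/25$ and $rp\le1/5+p<1/4$. The probability
that exactly five of them fire is at least $(rp/5)^5/32\ge50^{-5}$.

Condition on the destinations of all the other tasks, and let $z$ be the
value that $X'_i-X'_j$ takes if none of the chosen tasks fires. If $z\ge3$,
that outcome gives a gap of at least three. If $z\le2$, then five firings
give $X'_i-X'_j\le-3$.
\end{proof}

\noindent\textbf{Definition:}\quad
Let $\Gamma(x)=\frac1n\sum_{\text{pairs}:\,d\ge2}d^2$.

\begin{lemma}\label{lem:two}
For every $x$, we have $\delta(x)+\E[\delta(X')]\ge c\,\Gamma(x)$.
\end{lemma}

\begin{proof}
Let $M(x)$ be the number of pairs with gap at least three, so that
$M\le nD_1/3$. These pairs contribute at most $3D_1$ to $\Gamma$, because
$d^2\le3d(d-2)$ for $d\ge3$. It remains to count the pairs with gap two.
Call a pair with loads $k$ and $k+2$ \emph{light} if $n_k+n_{k+2}\le n/2$,
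and \emph{heavy} otherwise.

The number of light pairs is at most
\[
\frac2n\sum_kn_kn_{k+2}\Bigl(n_{k+1}+\sum_{l\le k-1}n_l+\sum_{l\ge k+3}n_l\Bigr)
\le\frac2n\Bigl(\frac{n^2D_2}2+nM+nM\Bigr)\le n(D_2+2D_1).
\]
For the second sum in the bracket we used $n_k\le n$ and the fact that loads
$l$ and $k+2$ differ by at least three. The third sum is symmetric.

Every heavy pair satisfies one of the alternatives in
Lemma~\ref{lem:spread}. At most $100D_3$ resources have
$x_i\lambda_i^2\ge1/100$, so at most $100nD_3$ pairs satisfy the first. At
most $50^5\,\E[M(X')]$ pairs satisfy the second. Altogether,
\[
\Gamma(x)\le C\bigl(D_1(x)+D_2(x)+D_3(x)+\E[D_1(X')]\bigr),
\]
and we apply Lemma~\ref{lem:one} to both $x$ and $X'$.
\end{proof}

We now measure how far a state is from the picture in
Section~\ref{sec:intro}, in which few of the $y_i$ are non-zero and all of
them lie in $\{-1,0,1\}$.

\medskip
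\noindent\textbf{Definition:}\quad
For an assignment $x$ that is not an equilibrium, let
\[
s(x)=\min\Bigl(1,\frac{\Psi(x)+\rho}n\Bigr),\qquad
K(x)=\sum_{i:\,|y_i|\ge2}y_i^2,\qquad
\eps(x)=s(x)+\frac{K(x)}{\Psi(x)} .
\]

\begin{observation}\label{obs:shape}
Suppose that $x$ is not an equilibrium. Let $a$ and $b$ be the numbers of
resources with $y_i=1$ and $y_i=-1$, respectively. Then
\begin{equation}\label{eq:ab}
1-\frac{2K}\Psi\le\frac{ab}{\Psi(\Psi+\rho)}\le1,
\end{equation}
and $\eps\Psi\le97\,\Gamma$.
\end{observation}

\begin{proof}
Since $\Psi=\sum_iy_i(y_i-1)/2$ and $\Psi+\rho=\sum_iy_i(y_i+1)/2$, we have
$b\le\Psi\le b+K$ and $a\le\Psi+\rho\le a+K$. Therefore
\[
0\le\Psi(\Psi+\rho)-ab=(\Psi-b)(\Psi+\rho)+b(\Psi+\rho-a)\le2K(\Psi+\rho),
\]
which is~\eqref{eq:ab}. Multiplying $\Psi\le ab/(\Psi+\rho)+2K$ by $s$ gives
$s\Psi\le ab/n+2K$. Hence $\eps\Psi\le ab/n+3K$.

Clearly $\Gamma\ge4ab/n$. If $|y_i|\ge2$ then, as $\rho/n\le1/2$,
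\[
w_i\ge\frac1n\sum_j\bigl(|x_i-x_j|-1\bigr)\ge|x_i-m/n|-1\ge|y_i|-\frac32
\ge\frac{|y_i|}4 .
\]
By Cauchy--Schwarz, $2\Gamma\ge\sum_iw_i^2\ge K/16$. Thus
$\eps\Psi\le\Gamma/4+96\,\Gamma$.
\end{proof}

\begin{lemma}\label{lem:error}
For every $x$, the expectation $\E_x[T]$ is finite, and
\[
\E_x\Bigl[\sum_{t<T}\eps(X(t))\Bigr]\le C\ln(1+2\Psi(x)).
\]
\end{lemma}

\begin{proof}
Let $W(x)=\Psi(x)+\E[\Psi(X')]$. By Lemma~\ref{lem:one},
$0\le W\le2\Psi$. By Lemma~\ref{lem:two},
\[
W(x)-\E[W(X')]=\delta(x)+\E[\delta(X')]\ge c\,\Gamma(x).
\]
If $x$ is not an equilibrium, then $1+W(x)\le3\Psi(x)$. The concavity of the
logarithm and Observation~\ref{obs:shape} now give
\[
\ln(1+W(x))-\E[\ln(1+W(X'))]\ge\frac{c\,\Gamma(x)}{3\Psi(x)}
\ge\frac c{291}\,\eps(x).
\]
Sum this along the process up to time $\min(T,t)$, and let $t\to\infty$.
This proves the inequality. Since $\eps\ge1/n$, it also shows that
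$\E_x[T]$ is finite.
\end{proof}

\begin{lemma}\label{lem:upper}
For every $x$, we have $\E_x[T]\le f(\Psi(x))+C\ln(1+2\Psi(x))$.
\end{lemma}

\begin{proof}
Suppose that $x$ is not an equilibrium, and write $\Psi=\Psi(x)$. As $g$ is
decreasing, $f(j)\le f(\Psi)+g(\Psi)(j-\Psi)$ for every integer $j\ge0$.
Hence
\[
f(\Psi)-\E[f(\Psi(X'))]\ge g(\Psi)\,\delta(x).
\]
In the definition of $D_2$, keep the terms $k=q-1$ and $k=q$ of the first
sum and the term $k=q$ of the second. This shows that
$D_2\ge4n_{q-1}n_qn_{q+1}/n^2=4ab\,n_q/n^2$. At most
$\sum_iy_i^2=2\Psi+\rho$ resources have load different from $q$, so
$n_q/n\ge1-2s$. By Lemma~\ref{lem:one} and~\eqref{eq:ab},
\[
g(\Psi)\,\delta(x)\ge\frac{ab}{\Psi(\Psi+\rho)}\cdot\frac{n_q}n
\ge1-\frac{2K}\Psi-2s=1-2\eps(x),
\]
where we used $uv\ge u+v-1$ for $u,v\in[0,1]$. Summing up to time $T$ gives
\[
f(\Psi(x))\ge\E_x[T]-2\,\E_x\Bigl[\sum_{t<T}\eps(X(t))\Bigr],
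\]
and Lemma~\ref{lem:error} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau=\lceil\lg\lg m\rceil$. By Lemma~\ref{lem:first},
$\E_x[\Psi(X(\tau))]\le20n$. Apply Lemma~\ref{lem:upper} to $X(\tau)$ and
use Jensen's inequality to get
\[
\E_x[T]\le\tau+f(\infty)+C\ln(1+40n).\qedhere
\]
\end{proof}

When there are far fewer tasks than resources, the process is faster still.

\begin{theorem}\label{thm:few}
If $m\le n/2$, then $T^*(m,n)=O(\log n/\log(n/m))$.
\end{theorem}

\begin{proof}
Here $\rho=m$. If $m>n/9$, Theorem~\ref{thm:main} gives the required bound
$O(\log n)$. So let $m\le n/9$. Then $y=x$, and $\Psi$ counts the pairs of
tasks that share a resource.

A task that shares its resource leaves whenever it samples an empty one, so
it stays with probability at most $m/n$. Two tasks on the same resource are
therefore together after the round with probability at most $(m/n)^2+1/n$.

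Two tasks on distinct resources $i$ and $j$, with $x_i\ge x_j$, can meet only
if the first one moves to the destination of the second. This has probability
at most $1/n$, and it requires $x_i\ge2$. At most $2\Psi$ tasks are on
resources of load at least two, so at most $2\Psi m$ pairs of tasks involve
one of them. Consequently
\[
\E[\Psi(X')]\le\Bigl(\frac mn\Bigr)^2\Psi+\frac{2m}n\Psi
\le\frac{3m}n\Psi\le\Bigl(\frac mn\Bigr)^{1/2}\Psi .
\]
Thus $\Pr(T>t)\le m^2(m/n)^{t/2}$, and
$\E[T]=O(1+\log m/\log(n/m))=O(\log n/\log(n/m))$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We need two standard facts. First, if $S$ is a sum of independent Bernoulli
variables and $\var(S)=v>0$, then for every integer $k$,
\begin{equation}\label{eq:atom}
\Pr(S=k)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-v(1-\cos\theta)}\,d\theta
\le\min\Bigl(\frac{1+e^{-v}}2,\ \frac1{\sqrt v}\Bigr).
\end{equation}
The first inequality follows from Fourier inversion and the identity
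$|1-p+pe^{\mathrm{i}\theta}|^2=1-2p(1-p)(1-\cos\theta)$. The second holds
because $1-\cos\theta\ge1$ on half of the interval, and
$1-\cos\theta\ge2\theta^2/\pi^2$ on all of it.

Second, if balls are placed in bins independently, with arbitrary and
possibly different distributions, then the bin loads are negatively
associated (Dubhashi and Ranjan~\cite{dr}). We use only the following
consequence. For $i\ne j$, the events $X'_i>q$ and $X'_j>q$ have non-positive
covariance, and so do the events $X'_i<q$ and $X'_j<q$.

The next theorem shows that Theorem~\ref{thm:main} is sharp up to its error
term.

\begin{theorem}\label{thm:lower}
Let $m\ge n/2$ and $x=(m,0,\dots,0)$. Then
\[
\E_x[T]\ge\lg\lg m+n\,h(\rho)-O(\log n).
\]
\end{theorem}

The first round from this state places the tasks independently and uniformly
at random, so the same bound holds for a uniformly random initial assignment.

For the proof we follow $f(B)$ in place of $f(\Psi)$.
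Lemmas~\ref{lem:sparse} and~\ref{lem:dense} show that its expected drop in a
round is at most $1+Cs$, and Lemma~\ref{lem:error} controls the sum of the
errors. Lemma~\ref{lem:disc} shows that $B$ remains large for almost
$\lg\lg m$ rounds.

\begin{lemma}\label{lem:sparse}
Let $B=B(x)$ and $\beta=(B+\rho)/n$. If $B\ge1$ and $\beta\le1/20$, then
\[
f(B)-\E[f(B(X'))]\le1+C\beta .
\]
\end{lemma}

\begin{proof}
Suppose that $y_i\ge y_j+2$. Whatever the sign $\sigma$, a migration between
$i$ and $j$ lowers $y_i$ by one and raises $y_j$ by one. We call it a
\emph{transfer from $i$ to $j$}. The expected number of such transfers is
$(y_i-y_j)/n$.

Partition the resources into $R_+$, $R_0$ and $R_-$ according to the sign of
$y_i$. Let $F$ be the number of transfers from $R_+$ to $R_-$. For
$k\in R_0$, let $I_k$ be the number of transfers into $k$, all of which come
from $R_+$. Let $J_k$ be the number of transfers out of $k$, all of which go
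to $R_-$. Writing $y'_i=\sigma(X'_i-q)$, we have
\[
B(X')\ge\sum_{j\in R_-}(-y'_j)+\sum_{k\in R_0}(J_k-I_k)^+=B-Z,
\qquad\text{where }Z=F+\sum_{k\in R_0}\min(I_k,J_k).
\]

A \emph{route} is either one possible transfer from $R_+$ to $R_-$, or a
possible transfer from $R_+$ to some $k\in R_0$ together with a possible
transfer from $k$ to $R_-$. In each case the tasks that make the transfers
are specified. The two tasks of a two-step route start on different
resources, so they act independently.

Fix $i\in R_+$ and $j\in R_-$. The expected number of one-step routes from
$i$ to $j$ that occur is $(y_i+|y_j|)/n$. Two-step routes from $i$ to $j$
exist only if $y_i,|y_j|\ge2$, and then the expected number that occur is at
most $y_i|y_j|/n$. In all cases the total is at most $2y_i|y_j|/n$. Summing
over $i$ and $j$, the expected number of routes that occur is at most
\[
\mu:=\frac{2B(B+\rho)}n=\frac1{g(B)}=2B\beta .
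\]
Among the routes that occur, we can always find $Z$ that have no task in
common. Routes with no task in common occur independently, so
\[
\E\binom Zr\le\frac{\mu^r}{r!}\qquad(r\ge1).
\]

Since $f$ is increasing,
\begin{equation}\label{eq:loss}
f(B)-\E[f(B(X'))]\le\sum_{j=0}^{B-1}g(B-j)\Pr(Z>j).
\end{equation}
Note that $g(B-j)\le g(B)(1-j/B)^{-2}$. For $j\le B/2$ we have
$(1-j/B)^{-2}\le1+6j/B$, so these terms of~\eqref{eq:loss} add up to at most
\[
g(B)\Bigl(\E[Z]+\frac6B\,\E\binom Z2\Bigr)\le1+\frac{3\mu}B=1+6\beta .
\]
For $B/2<j<B$ we have $(1-j/B)^{-2}\le B^2\le4j^2$ and
\[
\Pr(Z>j)\le\frac{\mu^{j+1}}{(j+1)!}\le\mu\Bigl(\frac{e\mu}j\Bigr)^j
\le\mu\,(4e\beta)^j .
\]
These terms add up to at most $4\sum_{j\ge1}j^2(4e\beta)^j$, which is at most
$C\beta$ because $4e\beta<0.55$.
\end{proof}

Let $\eta=(1-e^{-1/160})/640$, and note that $\eta<1/40$.

\begin{lemma}\label{lem:dense}
If $\rho\le\eta n$ and $B(x)+\rho>n/20$, then
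$f(\infty)-\E[f(B(X'))]\le C$.
\end{lemma}

\begin{proof}
We have $B(x)\ge n/40$, so $\sum_j(x_j-q)^+$ and $\sum_j(q-x_j)^+$ are both
at least $n/40$. It follows that $w_i\ge1/40$ whenever $x_i\ne q$. If
$x_i=q$, then $w_i=Q/n$, where $Q=\sum_{j:\,|y_j|\ge2}|y_j|$. We claim that
at least $n/80$ resources have $v_i\ge1/160$.

Suppose first that $Q\ge n/80$, so that $w_i\ge1/80$ for all $i$. Each of the
$\lceil n/2\rceil$ least loaded resources has $\lambda_i\le1/2$, since a task
stays whenever it samples a resource at least as loaded as its own. The claim
follows from Observation~\ref{obs:moments}(c).

Suppose instead that $Q<n/80$. Then at least $n/80$ resources have load
$q-1$. By Observation~\ref{obs:moments}(c), each of them has
$v_i\ge\frac1{2n}\sum_j(x_j-q)^+\ge1/80$. This proves the claim.

Let $U$ be the number of resources with $X'_i\ne q$. The claim
and~\eqref{eq:atom} give $\E[U]\ge4\eta n$. By negative association, the
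numbers of resources with $X'_i>q$ and with $X'_i<q$ each have variance at
most $n/4$. So $\var(U)\le n$, and Chebyshev's inequality gives
$\Pr(U<3\eta n)\le1/(\eta^2n)$. Since $U\le2B(X')+\rho$, we have
$B(X')\ge\eta n$ whenever $U\ge3\eta n$. By~\eqref{eq:ftail},
\[
f(\infty)-\E[f(B(X'))]\le\frac1{2\eta}+\frac n{\eta^2n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
For every $x$, we have $\E_x[T]\ge f(B(x))-C\ln(1+2\Psi(x))$.
\end{lemma}

\begin{proof}
If $\rho>\eta n$, then $g(k)\le1/(2\eta k)$. Hence
$f(B(x))\le C\ln(1+2\Psi(x))$, and there is nothing to prove.

Let $\rho\le\eta n$. For every $x$ that is not an equilibrium,
\[
f(B(x))-\E[f(B(X'))]\le1+C\,s(x).
\]
This is trivial if $B(x)=0$. Otherwise it follows from
Lemma~\ref{lem:sparse} or Lemma~\ref{lem:dense}, since $B\le\Psi$ implies
$s\ge\min(1,(B+\rho)/n)$. Summing up to time $T$, at which $B=0$, we get
\[
f(B(x))\le\E_x[T]+C\,\E_x\Bigl[\sum_{t<T}s(X(t))\Bigr].
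\]
Now use $s\le\eps$ and Lemma~\ref{lem:error}.
\end{proof}

Let $\Delta(x)=\max_ix_i-\min_ix_i$. The following lemma is a counterpart to
Lemma~\ref{lem:first}. It sharpens the anti-concentration argument given for
two resources in~\cite{bfgghm}.

\begin{lemma}\label{lem:disc}
If $x=(m,0,\dots,0)$, then for all $t\ge0$,
\[
\E_x\bigl[(1+\Delta(X(t)))^{-1/2}\bigr]\le49\,n^{1/2}\,m^{-2^{-t-1}} .
\]
\end{lemma}

\begin{proof}
We first show that, from any assignment with $\Delta=\Delta(x)$,
\begin{equation}\label{eq:neg}
\E\bigl[(1+\Delta(X'))^{-1/2}\bigr]\le7n^{1/4}(1+\Delta)^{-1/4}.
\end{equation}
This is trivial if $\Delta\le1$. Otherwise let $i$ be a least loaded
resource. By Observation~\ref{obs:moments}(c),
$v_i\ge\Delta/(2n)\ge(1+\Delta)/(3n)$. Put $p=\max_k\Pr(X'_i=k)$, so that
$p\le(3n/(1+\Delta))^{1/2}$ by~\eqref{eq:atom}.

We have $\Delta(X')\ge|X'_i-m/n|$. For each integer $j\ge0$, at most two
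integers $k$ satisfy $j\le|k-m/n|<j+1$. With $J=\lfloor1/p\rfloor$, the
left-hand side of~\eqref{eq:neg} is therefore at most
\[
2p\sum_{j=0}^{J-1}(1+j)^{-1/2}+(1+J)^{-1/2}\le4p\sqrt J+\sqrt p\le5\sqrt p .
\]
This proves~\eqref{eq:neg}, as $5\cdot3^{1/4}<7$.

Let $z_t$ be the expectation in the statement. By~\eqref{eq:neg} and Jensen's
inequality, $z_{t+1}\le7n^{1/4}\sqrt{z_t}$. Hence
$z_t\le49n^{1/2}z_0^{2^{-t}}$, and $z_0\le m^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $m<n^4$, so that $\lg\lg m=O(\log n)$ and
$\Psi(x)\le n^8$. Since $m\ge n/2$, we have $1\le q\le(m+1)/2$. Therefore
\[
B(x)=\min\bigl(m-q,\ (n-1)q\bigr)\ge n/8 .
\]
By~\eqref{eq:ftail}, $f(B(x))\ge f(\infty)-4$, and Lemma~\ref{lem:lower}
gives the result.

Now suppose that $m\ge n^4$. Let $\tau\ge0$ be the integer for which
$n^4\le m^{2^{-\tau}}<n^8$. Then $\tau\ge\lg\lg m-\lg\lg n-3$. By
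Lemma~\ref{lem:disc} and Markov's inequality, for $0\le j\le\tau$,
\begin{equation}\label{eq:early}
\Pr\bigl(\Delta(X(\tau-j))\le4n\bigr)
\le\sqrt{5n}\cdot49\sqrt n\cdot n^{-2^{j+1}}\le110\,n^{1-2^{j+1}} .
\end{equation}
Summing over $j\ge1$ gives
$\E_x[\min(T,\tau)]=\sum_{t<\tau}\Pr(T>t)\ge\tau-O(1)$.

If $\Delta>4n$ then $B\ge n$, because $2B+\rho=\sum_i|y_i|\ge\Delta$.
So~\eqref{eq:ftail} and the case $j=0$ of~\eqref{eq:early} give
$\E_x[f(B(X(\tau)))]\ge f(\infty)-111$. Also
$\E_x[\Psi(X(\tau))]\le5n^{17}$ by Lemma~\ref{lem:first}. We apply
Lemma~\ref{lem:lower} to $X(\tau)$, and use the Markov property and Jensen's
inequality, to conclude that
\[
\E_x[T]=\E_x[\min(T,\tau)]+\E_x\bigl[\E_{X(\tau)}[T]\bigr]
\ge\tau+f(\infty)-O(\log n).\qedhere
\]
\end{proof}

When $\rho$ is proportional to $n$, the error term in
Theorem~\ref{thm:lower} may cancel $n\,h(\rho)$. The next theorem covers this
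case, and also the case of few tasks.

\begin{theorem}\label{thm:log}
Let $\nu=\min(m,n)$. Then
$T^*(m,n)=\Omega\bigl(1+\log\nu/\log(2n/\nu)\bigr)$.
\end{theorem}

\begin{proof}
Since $T^*\ge1$, we may assume that $\nu$ is large. Let
$k=\lfloor\nu^{1/4}\rfloor$ and $L=\lceil m/n\rceil+1$. No equilibrium has a
resource of load $L$, and every assignment satisfies
$\sum_j(x_j-L)^+\le\Psi(x)$.

Take an equilibrium, which has $\nu$ non-empty resources, and mark $k$
resources. Raise each marked resource to load $L$, using at most $2k$ tasks
in all, taken from distinct unmarked resources. Let this be $X(0)$. Each
altered resource has $y_i\in\{-1,0,1,2\}$, so $\Psi(X(0))\le3k$. Call a
marked resource \emph{intact} as long as no task has entered or left it. The
process cannot reach an equilibrium while some resource is intact.

Recall that $\Psi(X(t))$ is a non-negative supermartingale. So $\Psi$ ever
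exceeds $\nu/2$ with probability at most $6k/\nu$. The expected number of
tasks that enter a given resource of load $L$ in one round is at most
$\Psi/n$. So the probability that a task enters an intact resource during the
first $t$ rounds is at most $3k^2t/n$.

Now consider a state with $\Psi\le\nu/2$. A task on a resource of load $L$
stays there with probability at least
\[
\frac1n\sum_j\frac{\min(x_j,L)}L\ge\frac{m-\nu/2}{nL}.
\]
If $m\le n$, then $L=2$ and this is $\nu/(4n)$. If $m>n$, then $L\ge3$ and
this is at least $1-5/(2L)$, where $(1-5/(2L))^L\ge6^{-3}$. In both cases,
all $L$ tasks stay with probability at least $\gamma=(\nu/n)^2/216$. Given
the state, these events are independent for different resources.

We can therefore couple the process with independent Bernoulli variables
$\xi_{i,u}$ of mean $\gamma$ in the following way. As long as
$\Psi\le\nu/2$, no task leaves an intact resource $i$ in round $u$ if
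$\xi_{i,u}=1$. Let $t=\lfloor\ln k/\ln(1/\gamma)\rfloor\le k$. With
probability $1-(1-\gamma^t)^k\ge1-1/e$, some marked $i$ has
$\xi_{i,1}=\dots=\xi_{i,t}=1$. Hence, for large $\nu$,
\[
\Pr(T>t)\ge1-\frac1e-\frac{6k}\nu-\frac{3k^3}n\ge\frac12 ,
\]
and $\E[T]\ge(t+1)/2\ge\ln k/(2\ln(1/\gamma))$.
\end{proof}

Combining the bounds gives the order of the convergence time in all cases.

\begin{corollary}\label{cor:all}
For all $m,n\ge2$,
\[
T^*(m,n)=
\begin{cases}
\Theta\Bigl(\lg\lg m+\dfrac{n\log(\rho+2)}{\rho+1}\Bigr)
  &\text{if }m\ge n/2,\\[10pt]
\Theta\Bigl(\dfrac{\log n}{\log(n/m)}\Bigr)&\text{if }m\le n/2.
\end{cases}
\]
\end{corollary}

\begin{proof}
The second case follows from Theorems~\ref{thm:few} and~\ref{thm:log}. Let
$m\ge n/2$. By~\eqref{eq:h}, $h(\rho)=\Theta(\log(\rho+2)/(\rho+1))$, and
$n\,h(\rho)\ge n\,h(n)=\Omega(\log n)$. So Theorem~\ref{thm:main} gives the
upper bound. By Theorem~\ref{thm:log}, $\log n=O(T^*)$. Theorem~\ref{thm:lower}
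then gives $\lg\lg m+n\,h(\rho)\le T^*+O(\log n)=O(T^*)$.
\end{proof}

\section{Summary}

The protocol of~\cite{bfgghm} reaches a Nash equilibrium in expected time
$O(\log\log m+n)$, and this is best possible. For $m\ge n/2$ its worst-case
expected time is $\lg\lg m+n\,h(\rho)+O(\log n)$. This is an asymptotic
formula whenever $\rho=o(n)$, and it reads $\lg\lg m+\pi^2n/12+O(\log n)$
when $n$ divides $m$. We have also found the order of the convergence time
for every $m$ and $n$. We have not determined the coefficient of $\log n$
when $\rho$ is proportional to $n$, nor the leading constant when $m<n/2$.

\end{document}
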